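\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lema}{Lemma}[section]
\newtheorem{coro}{Corollary}[section]
\numberwithin{equation}{section}

\def\ep{\varepsilon}
\def\R{\mathbb R}
\def\e{{\rm e}}
\def\E{{\mathcal E}}
\def\U{{\mathcal U}}
\def\tW{\widetilde W}
\def\tu{\widetilde u}

\begin{document}
\title[Near field asymptotics to all orders for the PME]{Near field asymptotics to all orders for the porous medium equation in two-dimensional exterior domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study nonnegative solutions of the porous medium equation outside a compact planar hole, on whose boundary they vanish. Cort\'azar, Quir\'os and Wolanski found the leading term of their large time behavior in the near field, without a rate, for compactly supported data and a smooth hole whose harmonic profile has no critical points. We show that it is enough for the hole to have positive capacity and for the conserved quantity of the problem to be finite. We also obtain an expansion to all orders in inverse powers of the logarithm of the radius of the support, with coefficients that depend only on the exponent of the equation. The expansion holds in relative error, up to the boundary if the hole is smooth, and its remainder in the near field depends optimally on the tail of the initial datum.
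\end{abstract}

\maketitle

\section{Introduction}

Let $K\subset\R^2$ be a compact set with logarithmic capacity $\kappa>0$, and let $\Omega=\R^2\setminus K$. The hole $K$ may have infinitely many components, or be a slit or a Cantor set. We are interested in the large time behavior of the solution to
\begin{equation}\label{P}\tag{P}
\partial_tu=\Delta u^m\ \text{ in }\Omega\times\R_+,\qquad u=0\ \text{ on }\partial\Omega\times\R_+,\qquad u(\cdot,0)=u_0\ \text{ in }\Omega,
\end{equation}
where $m>1$. Bounded components of $\Omega$ evolve on their own, with $u=O(t^{-1/(m-1)})$. We add them to the hole, so that $\Omega$ is connected. By the solution we mean the increasing limit of the solutions in bounded subdomains; see Section~\ref{s:stat}. For integrable data this is the usual weak solution~\cite{V}.

\medskip
\noindent\textsc{The conserved quantity. }
Let $\phi$ be the Green function of $\Omega$ with pole at infinity. It is positive and harmonic, is bounded on bounded sets, vanishes at the regular points of $\partial\Omega$, and satisfies $\phi(x)=\log(|x|/\kappa)+O(1/|x|)$ at infinity. The integral $\int u\phi$ does not change with time~\cite{King,GG}. Our only hypothesis on the datum is
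\begin{equation}\label{H}\tag{H}
u_0\ge0,\qquad 0<M^*:=\int_\Omega u_0\phi<\infty.
\end{equation}
Its tail is measured by
\[
\omega(r)=\int_{\Omega\cap\{|x|\ge r\}}u_0\phi,
\]
which tends to $0$ as $r\to\infty$.

\medskip
\noindent\textsc{Earlier results. }
Let $\U(x,t;M)$ be the Barenblatt solution with mass $M$. If $p=m/(m-1)$ and $F_0(\xi)=(1-\xi^2)_+^p$, then
\begin{equation}\label{Bar}
\U^m(x,t;M)=\frac{M}{4\pi mt}F_0\Big(\frac{|x|}{r}\Big),\qquad r^{2m}=2m(2p)^m\Big(\frac M{2\pi}\Big)^{m-1}t.
\end{equation}
For integrable, compactly supported data, Gilding and Goncerzewicz~\cite{GG} showed that $u$ behaves like $\U(x,t;2mM^*/\log t)$ in the far field, where $|x|$ is of order $t^{\frac1{2m}}(\log t)^{-\frac{m-1}{2m}}$. They also located the free boundary to leading order. Cort\'azar, Quir\'os and Wolanski~\cite{CQW} added the near field, and obtained
\begin{equation}\label{old}
\lim_{t\to\infty}(t\log^2t)^{\frac1m}\sup_{x\in\Omega}\frac{\Big|u(x,t)-\big(\frac{2m\phi(x)}{\log t}\big)^{\frac1m}\U(x,t;2mM^*/\log t)\Big|}{(\log(|x|+\e))^{\frac1m}}=0.
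\end{equation}
Their theorem, which we quote from the arXiv version, concerns the same data. It requires $\partial\Omega\in C^{1,\alpha}$ and $\nabla\phi\ne0$ in $\overline\Omega$, and the last condition rules out holes with several components. The limit~\eqref{old} comes with no rate, and it does not control the relative error near $\partial\Omega$. Other dimensions are treated in~\cite{BQV,CQW1,GG}.

More is known for the heat equation. Uchiyama~\cite{U} gave the asymptotics of the planar heat kernel outside a bounded nonpolar set, with error terms. Ca\~nizo, G\'arriz and Quir\'os~\cite{CGQ} obtained a relative error $O(1/\log t)$ by entropy methods, for smooth holes satisfying a logarithmic Sobolev hypothesis. When the hole is a disc, expansions in inverse powers of $\log t$ are classical~\cite{RS}. We know of no rate for~\eqref{P} with $m>1$.

\medskip
\noindent\textsc{The complete expansion. }
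In Section~\ref{s:app} we define, by an explicit recursion, numbers $\theta_k$ and Lipschitz functions $F_k$ on $[0,\infty)$. They depend only on $m$ and satisfy $|F_k|\le C_kF_0$ and
\begin{equation}\label{first}
\theta_0=1,\quad\theta_1=-(m-1)\gamma_m,\quad F_1(0)=\gamma_m:=\int_0^1\frac{1-y^p}{1-y}\,dy-\frac1{2p}>0.
\end{equation}
For $n\ge0$ and large $t$, let $\ell_n=\ell_n(t)\sim\frac{\log t}{2m}$ be the largest root of
\begin{equation}\label{ell}
\ell^{m-1}\e^{2m\ell}\sum_{k=0}^n\frac{\theta_k}{\ell^k}=2m(2p)^m\Big(\frac{M^*}{2\pi}\Big)^{m-1}\frac t{\kappa^{2m}},
\end{equation}
and put
\[
R_n(t)=\kappa\e^{\ell_n},\qquad V_n(x,t)=\frac{M^*\phi(x)}{4\pi m\,t\,\ell_n^2}\sum_{k=0}^n\frac1{\ell_n^k}F_k\Big(\frac{|x|}{R_n(t)}\Big).
\]
In particular, $V_0=(\phi/\ell_0)\,\U^m(x,t;M^*/\ell_0)$.

\begin{teo}\label{main}
Let $K$ be a compact set of positive capacity, assume~\eqref{H}, and let $u$ be the solution to~\eqref{P}. Let $n\ge0$, $0<\delta<1$, $0<\beta<\frac1{2m}$ and $0<\sigma<\frac1{m-1}$. There is $C>0$ such that, for all large $t$ and $x\in\Omega$,
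\begin{align}
|u^m-V_n|(x,t)&\le C\,\frac{\phi(x)+t^{-\sigma}}{t\log^2t}\Big(\frac1{\log^{n+1}t}+\omega(t^\beta)\Big)&&\text{if }|x|\le\delta R_n(t),\label{near}\\
|u^m-V_n|(x,t)&\le\frac C{t\log t}\Big(\frac1{\log^{n+1}t}+\omega(t^\beta)^{\frac13}\Big)&&\text{if }|x|\ge\delta R_n(t).\label{far}
\end{align}
If $\Omega$ is of class $C^{1,\alpha}$, then~\eqref{near} holds without the term $t^{-\sigma}$.
\end{teo}

For $|x|\le\delta R_n$ the function $V_n$ is comparable to $\phi/(t\log^2t)$. Thus~\eqref{near} bounds the relative error wherever $\phi\ge t^{-\sigma}$, and up to the boundary for smooth holes. If $u_0$ has compact support, or just finite logarithmic moments of all orders, the terms containing $\omega$ may be dropped. Then, to all orders, the solution sees the datum only through $M^*$ and the hole only through $\phi$.

\begin{coro}\label{c:rate}
The limit~\eqref{old} holds for every hole of positive capacity and every datum satisfying~\eqref{H}. If $\omega(r)=O(\log^{-2}r)$, then, uniformly on compact subsets of $\Omega$,
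\[
u^m(x,t)=\frac{mM^*\phi(x)}{\pi t\log^2t}\Big(1+\frac{2(m-1)\log\log t+C_*}{\log t}+O\Big(\frac{(\log\log t)^2}{\log^2t}\Big)\Big),
\]
where $C_*=2m\gamma_m-2m\log(4mp)-2(m-1)\log\frac{M^*}{2\pi}+4m\log\kappa$.
\end{coro}

So the exact rate in~\eqref{old} on compact sets is $\log\log t/\log t$ for such data. The free boundary can be located to all orders as well.

\begin{coro}\label{c:fb}
Assume in addition that $u_0$ is integrable and has bounded support. For every $n\ge0$ there are $r_0,C>0$ such that, for large $t$,
\[
\begin{aligned}
&u(x,t)>0&&\text{if }r_0\le|x|\le(1-C\log^{-n-1}t)R_n(t),\\
&u(x,t)=0&&\text{if }|x|\ge(1+C\log^{-n-1}t)R_n(t).
\end{aligned}
\]
\end{coro}

\medskip
\noindent\textsc{Optimality. }
If $\kappa=0$ there is no function $\phi$. If $M^*=\infty$, comparison with truncated data gives $t\log^2t\,u^m\to\infty$. Hence neither hypothesis can be dropped. We show in Section~\ref{s:opt} that the term $\omega(t^\beta)$ in~\eqref{near} is attained, and that~\eqref{near} may fail for any $\sigma>\frac1{m-1}$. We do not claim that the exponent $\frac13$ in the far field bound~\eqref{far} is optimal. It matters only for data with an infinite logarithmic moment.

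\medskip
\noindent\textsc{The method. }
Instead of building barriers for $u$, as in~\cite{CQW}, we work with its Green potential $W$, which solves $\partial_tW=-(-\Delta W)^m$. The use of potentials goes back to Pierre~\cite{P}. Bonforte and V\'azquez~\cite{BV} combined them with the time monotonicity of~\cite{BC} to get pointwise bounds, and time averages were used for the inner limit in higher dimensions in~\cite{BQV}. Our main observation is that the equation for $W$ can be solved to all orders by quadratures in the variable $\ell-\phi(x)$. The residual is then absorbed by a time independent superharmonic function, whatever the shape of the hole. We do not use the asymptotic results of~\cite{GG,CQW}.

\medskip
\noindent\textsc{Organization of the paper. }
Section~\ref{s:stat} collects the facts on potentials, and Section~\ref{s:app} constructs the approximate solution. The expansion is proved away from the hole in Sections~\ref{s:trunc} and~\ref{s:gen}, first for truncated and then for general data. It is carried to the boundary in Section~\ref{s:hole}. Section~\ref{s:opt} contains the proofs of the corollaries and the examples.

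\medskip
\noindent\emph{Notations. }
The change $u(x,t)=a\,\bar u(x/\kappa,a^{m-1}t/\kappa^2)$, $a=M^*/(2\pi\kappa^2)$, lets us assume in the proofs that
\[
\kappa=1,\qquad M^*=2\pi.
\]
The constant factor that it introduces in the argument of $\omega$ is absorbed by increasing $\beta$. We write $B_r=\{|x|<r\}$ and
\[
\Lambda=\log t,\qquad Q(x,t)=\frac{\min\{\phi(x),\log t\}}{t\log^2t}.
\]
The positive constants $C,c$, the constants implicit in $\asymp$, and the meaning of ``large $t$'' may depend on $m$, $K$, $u_0$ and the fixed parameters of each statement. They never depend on the truncation radius $\rho$ used below. Solutions are extended by zero to $K$.

\section{The stationary problem and the potential}\label{s:stat}

We begin with the Green function, for which we refer to~\cite[Chapters 3 and 4]{R}. The irregular points of $\partial\Omega$ form a polar set. By \emph{maximum principle} we mean its extended form: a subharmonic function in a subdomain of $\Omega$ that is bounded above, and has nonpositive upper limit at all finite boundary points outside a polar set, is nonpositive.

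Since $\phi-\log|x|$ is harmonic at infinity and vanishes there, we can fix $r_0\ge\e$ such that $K\subset B_{r_0}$ and, for $|x|\ge r_0$,
\begin{equation}\label{phi}
\phi\ge\tfrac12\log|x|,\qquad|\nabla\phi|\asymp|x|^{-1},\qquad\big|\e^{2\phi}|\nabla\phi|^2-1\big|\le C|x|^{-1}.
\end{equation}
Moreover, $|\e^\phi-|x||\le C$ in $\Omega$. Put $D=\Omega\cap B_{r_0}$. Let $G$ and $G_D$ be the Green functions of $-\Delta$ in $\Omega$ and in $D$. The same letters denote the corresponding integral operators.

\begin{lema}\label{l:green}
For $x,y\in\Omega$,
\begin{align}
&G(x,y)\le C\log(\e+|x|)+\log^+(1/|x-y|),\label{G1}\\
&|2\pi G(x,y)-\phi(x)|\le C\frac r{|y|}\phi(x)\quad\text{if }r\ge r_0,\ |x|\le r\le|y|/2.\label{G2}
\end{align}
\end{lema}
\begin{proof}
For fixed $y$, the function $2\pi G(\cdot,y)-\phi+\log|\cdot-y|$ is bounded and harmonic in $\Omega$, and tends to $\log|\zeta-y|$ at each regular point $\zeta$. Hence
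\[
\log\frac{(|y|-r_0)_+}{|x-y|}\le2\pi G(x,y)-\phi(x)\le\log\frac{|y|+r_0}{|x-y|}.
\]
This gives~\eqref{G1}. It also gives~\eqref{G2} for $r_0\le|x|\le r$, where $\phi\ge\frac12$. The maximum principle extends~\eqref{G2} to $x\in D$.
\end{proof}

Let $\Omega_j\Subset\Omega$ be smooth domains increasing to $\Omega$. Let $u_j$ solve the Dirichlet problem in $\Omega_j$ with datum $\min\{u_0,j\}$, and extend it by zero. Then $u=\lim u_j$. We use the following standard facts~\cite{V,BC}.
\begin{itemize}
\item Ordered data give ordered solutions.
\item Uniformly bounded solutions are locally equicontinuous. They are smooth, with interior estimates, where they are bounded away from zero.
\item The function $t^pu_j^m$ is nondecreasing in $t$.
\item Any two solutions in $\Omega_j$ satisfy Kato's inequality,
\end{itemize}
\begin{equation}\label{kato}
\partial_t(u_j-v_j)_+\le\Delta(u_j^m-v_j^m)_+\quad\text{in }\mathcal D'(\R^2\times\R_+).
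\end{equation}
Taking $v_j=0$ we get, for $u_j$ and hence for $u$,
\begin{equation}\label{harm}
\int u(\cdot,t)\psi\le\int u_0\psi\quad\text{if $\psi$ is positive and harmonic in }\Omega.
\end{equation}
For $0<h\le\frac12$, let $\langle\cdot\rangle_h^-$ and $\langle\cdot\rangle_h^+$ denote the time averages over $[(1-h)t,t]$ and $[t,(1+h)t]$. The monotonicity of $t^pu^m$ gives
\begin{equation}\label{av}
(1-h)^p\langle u^m\rangle_h^-\le u^m(\cdot,t)\le(1+h)^p\langle u^m\rangle_h^+.
\end{equation}

\begin{prop}\label{p:basic}
The solution is bounded for $t$ away from $0$, and $\int u(\cdot,t)\phi=M^*$ for all $t$. With $C$ depending only on $m$, $K$ and $M^*$,
\begin{equation}\label{sup}
\|u(\cdot,t)\|_\infty\le C(t\log t)^{-\frac1m},\qquad t\ge2.
\end{equation}
For $t>0$ the potential $W(\cdot,t)=Gu(\cdot,t)$ is bounded and continuous, vanishes at the regular boundary points, and satisfies
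\[
-\Delta W=u,\qquad\partial_tW=-u^m.
\]
Moreover, $W(\cdot,t)\uparrow W(\cdot,0):=Gu_0$ as $t\downarrow0$.
\end{prop}
\begin{proof}
Let $S=\max u_j(\cdot,t)$ and $r\ge r_0$. By~\eqref{harm} and~\eqref{phi}, $\int u_j(\cdot,t)\le\pi r^2S+2M^*/\log r$. Time monotonicity gives $\Delta u_j^m\ge-S/((m-1)t)$ in $\Omega_j$. The same holds in $\R^2$, because $u_j^m\ge0$ vanishes on $\partial\Omega_j$. Averaging over a disc of radius $2r$ centered at a maximum point,
\[
S^m\le\frac{S^{m-1}}{4\pi r^2}\Big(\pi r^2S+\frac{2M^*}{\log r}\Big)+\frac{r^2S}{2(m-1)t}.
\]
Thus $S\le C\max\{(r^2\log r)^{-1},(r^2/t)^{\frac1{m-1}}\}$. This proves boundedness, and the choice $r^{2m}=t(\log t)^{1-m}$ for large $t$ proves~\eqref{sup}. In particular, $u$ is continuous in $\Omega\times\R_+$ and~\eqref{kato} passes to the limit.

Now apply the Green operator of $\Omega_j$ to the equation for $u_j$ and integrate in time. By monotone convergence,
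\begin{equation}\label{dual}
W(x,t_1)=W(x,t_2)+\int_{t_1}^{t_2}u^m(x,s)\,ds,\qquad0\le t_1<t_2.
\end{equation}
For $t>0$, the function $u(\cdot,t)$ is bounded and integrable against $\log(\e+|x|)$. So~\eqref{G1} and the symmetry of $G$ show that $W(\cdot,t)$ is bounded. Estimate~\eqref{G1} also gives the uniform integrability needed to let $x$ tend to a regular point under the integral sign. The other properties of $W$ follow from its definition and~\eqref{dual}.

If $u_0$ is bounded and has bounded support, so does $u$ on bounded time intervals. Letting $|x|\to\infty$ in~\eqref{dual} and using~\eqref{G2}, we then get the conservation law. The general case follows from~\eqref{harm} and comparison with such solutions.
\end{proof}

Potentials will be compared by means of the next lemma.

\begin{lema}\label{l:max}
Let $Z:\Omega\times[0,S]\to[-\infty,\infty)$ be upper semicontinuous and bounded above. For $s>0$, assume that $Z$ is finite, continuous and $C^1$ in $s$, and that $\Delta Z(\cdot,s)\ge f(\cdot,s)$ in distributions, where $f$ is continuous and $f>0$ wherever $\partial_sZ>0$. If $Z(\cdot,0)\le0$, and $\limsup_{x\to\zeta}\sup_sZ(x,s)\le0$ at every regular point $\zeta$, then $Z\le0$.
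\end{lema}
\begin{proof}
For $\eta>0$, the function $Y(x)=\max_s(Z(x,s)-\eta s)$ is upper semicontinuous. If $Y(x_0)>0$, the maximum is attained at some $s_0>0$, and $\partial_sZ(x_0,s_0)\ge\eta$. Then $f(\cdot,s_0)>0$ near $x_0$, so $Z(\cdot,s_0)-\eta s_0$ is subharmonic there. This function touches $Y$ from below at $x_0$. Hence $Y$ satisfies the sub-mean inequality on small circles around $x_0$. It follows that $Y_+$ is subharmonic in $\Omega$, and it vanishes by the maximum principle. Let $\eta\to0$.
\end{proof}

\section{An approximate solution}\label{s:app}

In this section we solve the equation for the potential to all orders. We look for it in the form $1-\ep\Psi(z,\ep)$, where
\[
\ep=1/\ell,\qquad z=\ell-\phi(x),\qquad\frac{dt}{d\ell}=(2p)^{-m}\ell^{m-1}\e^{2m\ell}\,\Theta(\ep).
\]
If $|\nabla\phi|^2$ is replaced by $\e^{-2\phi}$, the equation becomes
\[
\Psi_{zz}=2p\,\e^{-2z}\big((\Psi_z-\ep\Psi-\ep^2\Psi_\ep)/\Theta\big)^{1/m}.
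\]
Throughout this section $y=(1-\e^{-2z})_+$. A function of $z\ge0$ is called \emph{negligible} if it is $O((1+z)^j\e^{-2z})$ for some $j$.

\begin{lema}\label{l:series}
There are numbers $\Theta_k,b_k,d_k$ and functions $\Psi_k\in C^2(\R)$ vanishing for $z\le0$, with $\Theta_0=b_0=1$ and $\Psi_0'=y^p$, such that:
\begin{enumerate}
\item[(a)] $|\Psi_k'|\le C_ky^p$, and $\Psi_k-b_kz-d_k$ and its first two derivatives are negligible;
\item[(b)] $b_k+d_{k-1}=0$ for $k\ge1$;
\item[(c)] if $E_0=y^p$ and $E_k=\Psi_k'-k\Psi_{k-1}$, then, for each $z>0$, as formal series in $\ep$,
\[
\sum\ep^k\Psi_k''=2p\,\e^{-2z}\Big(\sum\ep^kE_k\Big/\sum\ep^k\Theta_k\Big)^{1/m}.
\]
\end{enumerate}
\end{lema}
\begin{proof}
The terms of order zero in (c) agree, since $p/m=p-1$. At order $k\ge1$, (c) reads
\begin{equation}\label{rec}
\Psi_k''=2\e^{-2z}y^{p-1}\big((p-1)(y^{-p}\Psi_k'-\Theta_k)+g_k\big),
\end{equation}
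where $g_k$ is a polynomial in $y^{-p}\Psi_i'$, $y^{-p}\Psi_i$ and $\Theta_i$, $i<k$. By induction $|\Psi_i|\le Czy^p$, so $g_k$ is continuous for $z>0$ and $|g_k|\le C(1+z)^j$ for some $j$. A solution of~\eqref{rec} is given by
\[
\Psi_k'(z)=y^{p-1}\int_0^z2\e^{-2s}\big(g_k(s)-(p-1)\Theta_k\big)\,ds.
\]
It satisfies $|\Psi_k'|\le C_ky^p$. By~\eqref{rec}, $\Psi_k''$ is negligible and tends to $0$ as $z\downarrow0$. This gives (a), with
\[
b_k=\int_0^\infty2\e^{-2s}g_k(s)\,ds-(p-1)\Theta_k.
\]
Exactly one choice of $\Theta_k$ yields (b).
\end{proof}

We define $\theta_k$ by $\theta_0=1$ and $\Theta_k=\theta_k+\frac{m-k}{2m}\theta_{k-1}$. We define $F_k$ by the formal identity
\begin{equation}\label{defF}
(1-\ep z)\sum\ep^kF_k(\e^{-z})=\frac{\sum\ep^k\theta_k}{\sum\ep^k\Theta_k}\sum\ep^kE_k(z),\qquad z\in\R.
\end{equation}

\begin{lema}\label{l:F}
The $F_k$ extend to $C^1$ functions on $[0,\infty)$ with $|F_k|\le C_kF_0$, and~\eqref{first} holds.
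\end{lema}
\begin{proof}
By (a) and (b), $E_k=(k+1)b_k-kb_{k-1}z+r_k$, with $r_k$ and $r_k'$ negligible. That is,
\[
\sum\ep^kE_k=(1-\ep z)\sum(k+1)b_k\ep^k+\sum\ep^kr_k.
\]
So $F_k(\e^{-z})$ is a constant plus a negligible function with negligible derivative, and $F_k$ is $C^1$ up to $0$. Moreover, $F_k(\e^{-z})$ is a linear combination of the $C^1$ functions $z^iE_j$, and $|E_j|\le C(1+|z|)y^p$. Together with the boundedness of $F_k$, this gives $|F_k|\le C_kF_0$.

Let $I=\int_0^1\frac{1-y^p}{1-y}\,dy$. Since $dz=dy/(2(1-y))$, we have $b_1=-d_0=I/2$. Also $g_1=-(p-1)y^{-p}\Psi_0$, and Fubini's theorem gives
\[
\int_0^\infty2\e^{-2z}g_1\,dz=-\frac12\int_0^1\frac{y-y^p}{1-y}\,dy=\frac{1-I}2.
\]
Thus $\Theta_1=-(m-1)(I-\frac12)$, $\theta_1=\Theta_1-\frac1{2p}$ and $F_1(0)=2b_1+\theta_1-\Theta_1$, which is~\eqref{first}.
\end{proof}

Equation~\eqref{ell} now reads $t=T_n(\ell)$, where
\[
T_n(\ell)=\frac{\ell^{m-1}\e^{2m\ell}}{2m(2p)^m}\sum_{k\le n}\theta_k\ell^{-k}.
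\]
Hence $t\ell_n'\to\frac1{2m}$, $\ell_N-\ell_n=O(\Lambda^{-n-1})$ for $N\ge n$, and
\begin{equation}\label{scales}
(R_n^2/t)^{\frac1{m-1}}\asymp(t\log t)^{-\frac1m}\asymp(R_n^2\log t)^{-1}.
\end{equation}
By Lemma~\ref{l:F}, for large $t$ and $N\ge n$,
\begin{equation}\label{V}
V_n\asymp QF_0(|x|/R_n),\qquad t|\partial_tV_n|\le CQ,\qquad|V_N-V_n|\le C\Lambda^{-n-1}Q.
\end{equation}
Since $F_0$ is nonincreasing, we also have $\partial_t(tV_n)\ge-CQ/\Lambda$. Let $V_n^\lambda(x,t)=\lambda^mV_n(x,\lambda^{m-1}t)$. Its derivative in $\lambda$ is $\lambda^{m-1}\big(V_n+(m-1)\partial_t(tV_n)\big)(x,\lambda^{m-1}t)$. Therefore, for $\frac12\le\lambda\le2$ and $\delta<1$,
\begin{equation}\label{Vl}
|\partial_\lambda V_n^\lambda|\le CQ\ \text{ in }\Omega,\qquad\partial_\lambda V_n^\lambda\ge cQ\ \text{ if }|x|\le\delta R_n(\lambda^{m-1}t).
\end{equation}

Fix $N\ge1$ and take $\ell=\ell_N(t)$. The approximate potential $\tW$ and the continuous function $\tu$ are defined by
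\[
\tW(x,t)=1-\sum_{k=0}^N\ep^{k+1}\Psi_k(\ell-\phi(x)),\qquad|\tu|^{m-1}\tu=-\partial_t\tW.
\]

\begin{prop}\label{p:app}
For large $t$ we have $\tW\le1$ in $\Omega$, with equality where $\phi\ge\ell$, and
\begin{align}
&\tW=(1+O(\ep))\min\{\ep\phi,1\}+O(\ep^{N+1}),\label{A1}\\
&|\partial_t\tW+V_N|\le C\ep^{N+1}/t,\label{A2}\\
&|\Delta\tW+\tu|\le C\ep^{N+2}\big(|\nabla\phi|^2\chi_{\{\phi<\ell\}}+\chi_D\big).\label{A3}
\end{align}
\end{prop}
\begin{proof}
All sums run over $0\le k\le N$. The first claim holds because $\sum\ep^k\Psi_k'=y^p(1+O(\ep))\ge0$. By Lemma~\ref{l:series}(a) and (b),
\[
1-\sum\ep^{k+1}\Psi_k(\ell)=-d_N\ep^{N+1}+O(\e^{-\ell}).
\]
So $\tW=O(\ep^{N+1})+(1+O(\ep))\,\ep\int_{\ell-\phi}^\ell y^p\,dz$ where $\phi\le\ell$. As $1-y^p$ is decreasing and integrable on $\R_+$,
\[
0\le\int_{\ell-\phi}^\ell(1-y^p)\,dz\le\frac\phi\ell\int_0^\ell(1-y^p)\,dz\le C\ep\phi,
\]
and~\eqref{A1} follows.

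Next, put $\theta=\sum\ep^k\theta_k$ and
\[
E=\sum\ep^kE_k-(N+1)\ep^{N+1}\Psi_N,\qquad\Theta=\sum\ep^k\Theta_k+\tfrac{m-1-N}{2m}\theta_N\ep^{N+1}.
\]
Then $T_N'(\ell)=(2p)^{-m}\ell^{m-1}\e^{2m\ell}\Theta$ and, with signed roots,
\[
-\partial_t\tW=\ep\ell'E=\frac\ep{2mt}\frac\theta\Theta E,\qquad\tu=2p\,\ep\,\e^{-2\ell}(E/\Theta)^{1/m}.
\]
Note that $|E|\le C$ for $z\le\ell$, and $E=0$ for $z\le0$. By~\eqref{defF},
\[
\frac\theta\Theta E=(1-\ep z)\sum\ep^kF_k(\e^{-z})+O(\ep^{N+1}(1+z)),\qquad0\le z\le\ell.
\]
Here $1-\ep z=\ep\phi$ and $\e^{-z}=|x|/R_N+O(\e^{-\ell})$. Since the $F_k$ are Lipschitz and vanish on $[1,\infty)$, we get~\eqref{A2}.

For~\eqref{A3} we claim that
\begin{equation}\label{res}
\Big|\sum\ep^k\Psi_k''-2p\,\e^{-2z}(E/\Theta)^{1/m}\Big|\le C\ep^{N+1},\qquad0<z\le\ell.
\end{equation}
For fixed $z$, $y^{-p}E$ is a polynomial in $\ep$ with constant term $1$ and coefficients $O(1+z)$. Hence $(y^{-p}E/\Theta)^{1/m}$ is holomorphic and uniformly bounded in a disc $|\ep|\le c/(1+z)$. If $z\le\sqrt\ell$, Cauchy's estimates and Lemma~\ref{l:series}(c) bound the left-hand side of~\eqref{res} by $C\e^{-2z}(\ep(1+z))^{N+1}$. If $z\ge\sqrt\ell$, both of its terms are $O(\e^{-\sqrt\ell})$. This proves the claim.

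Since $\phi$ is harmonic, $-\Delta\tW=\ep|\nabla\phi|^2\sum\ep^k\Psi_k''$. So~\eqref{res} gives
\[
\big|\Delta\tW+\e^{2\phi}|\nabla\phi|^2\tu\big|\le C\ep^{N+2}|\nabla\phi|^2\chi_{\{\phi<\ell\}}.
\]
Finally, $|\tu|\le C\e^{-2\ell}\chi_{\{\phi<\ell\}}$. By~\eqref{phi}, $|\e^{2\phi}|\nabla\phi|^2-1|$ is at most $C\e^\ell|\nabla\phi|^2$ in $\{\phi<\ell\}\setminus D$, and it is at most $C|\nabla\phi|^2+1$ in $D$. Estimate~\eqref{A3} follows.
\end{proof}

\section{Truncated initial data}\label{s:trunc}

We now prove the expansion when the support of the datum has a radius no larger than a small power of $t$. For large $\rho$, let $\mu=\mu(\rho)=1-\omega(\rho)/(2\pi)$, and let $v$ be the solution with datum $\mu^{-1}u_0\chi_{B_\rho}$. Its conserved quantity is $2\pi$, so it satisfies~\eqref{sup} uniformly in $\rho$.

\begin{prop}\label{p:trunc}
Let $n\ge0$ and $0<\beta<\frac1{2m}$. There is $\rho_0$ such that, for large $t$ and all $\rho\in[\rho_0,t^\beta]$,
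\[
|v^m-V_n|(x,t)\le C\Lambda^{-n-1}Q(x,t)\quad\text{if }|x|\ge r_0.
\]
\end{prop}
\begin{proof}
Let $W$ be the potential of $v$, and take $N=2n+6$ in the definition of $\tW$. Fix $\beta<\beta_1<\beta_2<\beta_3<\frac1{2m}$ and $\nu\in(\beta_1/\beta_2,1)$. Choose $\rho_0$ with $\mu(\rho_0)>\nu$, and put
\[
t_0=T_N(\beta\Lambda),\qquad t_2=T_N(\beta_2\Lambda),\qquad t_3=t^{2m\beta_3}.
\]

\emph{Step 1: ordering at shifted times.} We claim that
\begin{equation}\label{init}
W(\cdot,t_3)\le\tW(\cdot,t_0)+C\Lambda^{-N},\qquad\tW(\cdot,t_2)\le W(\cdot,0)+C\Lambda^{-N}.
\end{equation}
If $|x|\ge t^{\beta_1}$, then~\eqref{G2}, with the variables interchanged, gives $|W(x,0)-1|\le Ct^{\beta-\beta_1}$. Since $W(x,t_3)\le W(x,0)$, $\tW(x,t_0)=1$ and $\tW(x,t_2)\le1$, both inequalities hold there.

Let $|x|\le t^{\beta_1}$. For $|y|\ge t^{\beta_2}$, \eqref{G2} gives $2\pi G(x,y)\le(1+o(1))\phi(x)\phi(y)/(\beta_2\Lambda)$. For $|y|\le t^{\beta_2}$ we use~\eqref{G1} and~\eqref{sup}. Thus
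\[
W(x,t_3)\le(1+o(1))\frac{\phi(x)}{\beta_2\Lambda}+C\Lambda t^{2(\beta_2-\beta_3)}.
\]
Let $\psi=\nu\min\{\phi/(\beta\Lambda),1\}$. Since $\phi(x)\le(\beta_1+o(1))\Lambda$, the last estimate and~\eqref{A1} give
\[
\max\{W(x,t_3),\tW(x,t_2)\}\le\psi(x)+C\Lambda^{-N},\qquad\psi(x)\le\tW(x,t_0)+C\Lambda^{-N}.
\]
It remains to check that $\psi\le W(\cdot,0)$. We have $W(\cdot,0)\ge G(u_0\chi_{B_{\rho_0}})$. This is a fixed positive superharmonic function with limit $\mu(\rho_0)>\nu$ at infinity. It is therefore at least $\nu$ outside some disc and, by the maximum principle, at least $c\phi$ inside it. So it lies above $\psi$ for large $t$, and~\eqref{init} is proved.

\emph{Step 2: comparison.} The function $B=2-\frac12(1-\phi/\Lambda)_+^2+\Lambda^{-2}G\chi_D$ satisfies
\[
1\le B\le C,\qquad-\Delta B=\Lambda^{-2}\big(|\nabla\phi|^2\chi_{\{\phi<\Lambda\}}+\chi_D\big).
\]
For $0\le s\le2t$ let
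\[
Z(\cdot,s)=W(\cdot,t_3+s)-\tW(\cdot,t_0+s)-C_1\Lambda^{-N}B.
\]
On $[t_0,3t]$ we have $\beta\Lambda\le\ell_N\le\Lambda$. So, if $C_1$ is large, \eqref{A3} gives
\[
\Delta Z\ge f:=\tu(\cdot,t_0+s)-v(\cdot,t_3+s).
\]
The derivative $\partial_sZ=|\tu|^{m-1}\tu-v^m$ has the sign of $f$. The initial and boundary conditions of Lemma~\ref{l:max} follow from~\eqref{init}, \eqref{A1} and $W(\cdot,t_3+s)\le W(\cdot,t_3)$. Hence $Z\le0$.

The same argument applies to $\tW(\cdot,t_2+s)-W(\cdot,s)-C_1\Lambda^{-N}B$. This function is upper semicontinuous up to $s=0$, because $W(x,s)=\sup_{s'>0}W(x,s+s')$.

The shifts $t_0,t_2,t_3$ are $O(t^{2m\beta_3})$, with $2m\beta_3<1$, and $|\partial_t\tW|\le C/t$ on $[t/4,3t]$. We conclude that
\[
|W-\tW|\le C\Lambda^{-N}\quad\text{in }\Omega\times[t/2,2t].
\]

\emph{Step 3: differentiation in time.} By the last bound, \eqref{A2} and~\eqref{V},
\[
|\langle v^m\rangle_h^\pm-V_N(\cdot,t)|\le\frac Ct\Big(h+\frac{\Lambda^{-N}}h\Big).
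\]
Take $h=\Lambda^{-n-3}$. Then~\eqref{av} gives $|v^m-V_N|\le C/(t\Lambda^{n+3})$ at time $t$. Since $Q\ge1/(2t\Lambda^2)$ for $|x|\ge r_0$, the result follows from~\eqref{V}.
\end{proof}

\section{Control from below and from above for general data}\label{s:gen}

The tail of the datum is small only in an integral sense. We start with a way of turning such information into a pointwise bound. In this section $R=R_n$.

\begin{lema}\label{l:smooth}
Let $f,g\ge0$ be continuous in $\Omega\times[t,2t]$ and zero on $K$, with $f\le u$, $g\le mu^{m-1}f$ and $\partial_sf\le\Delta g$ in $\mathcal D'(\R^2\times(t,2t))$. If $0<h\le\frac12$ and $\int f(\cdot,s)\le h^3/\Lambda$ for $s\in[t,2t]$, then $\langle g\rangle_h^+\le Ch/(t\Lambda)$ in $\Omega$.
\end{lema}
\begin{proof}
By~\eqref{sup} and~\eqref{scales}, the function $H=\langle g\rangle_h^+$ satisfies
\[
\Delta H\ge-\frac{f(\cdot,t)}{ht}\ge-\frac C{ht\Lambda R(t)^2}\ \text{ in }\R^2,\qquad\int H\le\frac{Ch^3R(t)^2}{t\Lambda}.
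\]
Apply the mean value inequality on discs of radius $hR(t)$.
\end{proof}

\begin{prop}\label{p:gen}
Let $n,\delta,\beta$ be as in Theorem~\ref{main}, and let $\E=\Lambda^{-n-1}+\omega(t^\beta)$. For large $t$, estimate~\eqref{far} holds, and $|u^m-V_n|\le C\E Q$ if $r_0\le|x|\le\delta R(t)$.
\end{prop}
\begin{proof}
We may assume that $\delta\ge\frac12$. Fix a large $t$, take $\rho=t^\beta$ in Section~\ref{s:trunc}, and write $\omega=\omega(\rho)$. For $\frac12\le\lambda\le2$ consider the solutions $v_\lambda(x,s)=\lambda v(x,\lambda^{m-1}s)$. The datum of $v_\mu$ is $u_0\chi_{B_\rho}$, so
\begin{equation}\label{tail}
v_\mu\le u,\qquad\int(u-v_\mu)(\cdot,s)\,\phi=\omega\quad\text{for all }s.
\end{equation}
Fix $a\in(2m\beta,1)$. Proposition~\ref{p:trunc}, used with an exponent in $(\beta/a,\frac1{2m})$, gives
\begin{equation}\label{vl}
|v_\lambda^m-V_n^\lambda|(x,s)\le C\Lambda^{-n-1}Q(x,s),\qquad|x|\ge r_0,\quad t^a\le s\le2t.
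\end{equation}

\emph{Step 1: control from below.} By~\eqref{vl} and~\eqref{Vl}, $|v_\mu^m-V_n|\le C\E Q$ in the same range. Since $u\ge v_\mu$, this gives all the lower bounds.

\emph{Step 2: control from above in the far field.} Splitting the integral at $|x|=\sqrt{R(t)}$ and using~\eqref{tail} and~\eqref{sup}, we get $\int(u-v_\mu)\le C\omega/\Lambda+Ct^{-\frac1{2m}}$ on $[t,2t]$. By~\eqref{kato}, Lemma~\ref{l:smooth} applies to $f=u-v_\mu$ and $g=u^m-v_\mu^m$, with $h=C(\omega^{1/3}+\Lambda^{-n-1})$. Together with~\eqref{av}, \eqref{V} and Step~1, it gives $u^m\le V_n+Ch/(t\Lambda)$ at time $t$ for $|x|\ge r_0$. This proves~\eqref{far}.

\emph{Step 3: control from above in an annulus.} By~\eqref{vl}, \eqref{V} and~\eqref{scales}, there is $\delta_1\in(0,\frac14)$ such that, for $1\le\lambda\le2$ and $t^a\le s\le2t$,
\begin{equation}\label{d1}
v_\lambda^{m-1}(x,s)\ge\delta_1^2R(s)^2/s\quad\text{if }\sqrt{R(s)}\le|x|\le R(s)/2.
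\end{equation}
Let $\mathcal A=\{(x,s):\delta_1R(s)\le|x|\le\delta R(s),\ 2t^a\le s\le2t\}$. Given $(x,s)\in\mathcal A$, consider
\[
(\xi,\tau)\mapsto(s/R(s)^2)^{\frac1{m-1}}\,u(x+R(s)\xi,s+s\tau)
\]
and the same rescaling of $v_\mu$. By Step~1, \eqref{sup} and~\eqref{scales}, these two solutions lie between fixed positive constants in a fixed cylinder $B_\eta\times(-\eta,0]$. Hence they are uniformly smooth in a smaller cylinder. There, their difference solves a linear uniformly parabolic equation in divergence form with bounded coefficients. By~\eqref{tail} and~\eqref{scales}, its $L^1$ norm is at most $C\omega$. The local $L^1$--$L^\infty$ estimate for such equations~\cite[Chapter VI]{L} bounds its value at $(0,0)$ by $C\omega$. Therefore
\begin{equation}\label{ann}
u^m\le v_\mu^m+C\omega Q\le V_n+C\E Q\quad\text{in }\mathcal A.
\end{equation}
Now fix $\lambda=1+C_2\E$. If $C_2$ is large, \eqref{ann}, \eqref{vl} and~\eqref{Vl} give $u\le v_\lambda$ in $\mathcal A$. Since $\E\to0$, we have $\lambda\le2$ for large $t$.

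\emph{Step 4: control from above inside the annulus.} Let $f=(u-v_\lambda)_+$ and $g=(u^m-v_\lambda^m)_+$ for $|x|\le\delta_1R(s)$, and $f=g=0$ elsewhere. These positive parts vanish in $\mathcal A$, so~\eqref{kato} gives $\partial_sf\le\Delta g$ in $\R^2\times(2t^a,2t)$.

We test with $\psi=2-|x|^2/(\delta_1R(s))^2$. On the support of $f$ we have $1\le\psi\le2$ and $\partial_s\psi\le2\ell_n'(s)\le1/s$. Since $g\ge v_\lambda^{m-1}f$, \eqref{d1} gives $g\Delta\psi\le-4f/s$ for $|x|\ge\sqrt{R(s)}$. Hence $J(s)=\int f\psi$ satisfies, in distributions,
\[
J'\le-\frac3s\int f+\frac{4\pi R(s)}s\|u(\cdot,s)\|_\infty\le-\frac Js+Cs^{-1-\frac1{2m}}.
\]
As $J(2t^a)\le C$, we get $J\le C(t^{a-1}+t^{-\frac1{2m}})$ on $[t,2t]$. Thus Lemma~\ref{l:smooth} applies with $h=\Lambda^{-n-2}$. For $r_0\le|x|\le\delta_1R(t)$ it gives, together with~\eqref{av}, \eqref{vl}, \eqref{V} and~\eqref{Vl},
\[
u^m(x,t)\le(1+h)^p\Big(\langle v_\lambda^m\rangle_h^++\frac C{t\Lambda^{n+3}}\Big)\le V_n(x,t)+C\E Q(x,t).
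\]
With~\eqref{ann}, this completes the proof.
\end{proof}

\section{Control near the hole}\label{s:hole}

It remains to prove~\eqref{near} in $D$. The lack of regularity of $K$ is handled by a theorem of Cranston and McConnell~\cite{CM}: there is an absolute constant $C_0$ such that, for every planar domain $D$ of finite area,
\begin{equation}\label{CM}
G_D\psi\le C_0|D|\,\psi\quad\text{if $\psi$ is positive and harmonic in }D.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{main}]
In $D$ we have $Q=\phi/(t\Lambda^2)$ and $|V_n-A(t)\phi|\le CQ/R_n$, where
\[
A(t)=\frac1{2mt\ell_n^2}\sum_{k\le n}\frac{F_k(0)}{\ell_n^k}.
\]
Let $H=\langle u^m\rangle_h^\pm$, and let $t_-<t_+$ be the ends of the averaging interval. By Proposition~\ref{p:basic}, $H$ is bounded, vanishes at the regular points of $\partial\Omega$, and satisfies $\Delta H=(u(\cdot,t_+)-u(\cdot,t_-))/(ht)$. Proposition~\ref{p:gen}, used at the times in $[t/2,2t]$ with a slightly larger $\beta$, gives $|H-A(t)\phi|\le C(\E+h)Q$ on $\partial B_{r_0}$. By the maximum principle,
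\[
|H-A(t)\phi|\le C(\E+h)Q+\frac1{ht}G_D\big(u(\cdot,t_-)+u(\cdot,t_+)\big)\quad\text{in }D.
\]
Then~\eqref{av} yields, for $0<h\le\frac12$,
\begin{equation}\label{bd}
|u^m-V_n|(\cdot,t)\le C(\E+h)Q+\frac C{ht}\sup_{t/2\le s\le2t}G_Du(\cdot,s)\quad\text{in }D.
\end{equation}

If $\Omega$ is $C^{1,\alpha}$, the boundary gradient estimate and Hopf's lemma, both valid in such domains~\cite{W}, give $G_D1\le C\phi$. By~\eqref{sup}, the last term in~\eqref{bd} is then at most $Ch^{-1}t^{-1-\frac1m}\phi$. The choice $h=\Lambda^{-n-1}$ proves~\eqref{near} without $t^{-\sigma}$.

For a general hole and $0\le\sigma<\frac1{m-1}$, consider the property
\begin{equation}\label{S}
u^m\le Ct^{-1}(\phi+t^{-\sigma})\quad\text{in $D$, for large }t.
\end{equation}
It holds for $\sigma=0$ by~\eqref{sup}. If it holds for $\sigma$, then $u\le Ct^{-\gamma}(\phi+t^{-\sigma})$, with $\gamma=(1-(m-1)\sigma)/m>0$. By~\eqref{CM} and~\eqref{bd},
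\begin{equation}\label{bd2}
|u^m-V_n|\le C(\E+h)Q+Ch^{-1}t^{-1-\gamma}(\phi+t^{-\sigma})\quad\text{in }D.
\end{equation}
Taking $h=\frac12$, we obtain~\eqref{S} with $\sigma+\gamma=(1+\sigma)/m$ in place of $\sigma$. The iterates of this map, starting from $0$, increase to $\frac1{m-1}$. So~\eqref{S} and~\eqref{bd2} hold for every $\sigma<\frac1{m-1}$. Now $h=\Lambda^{-n-1}$ in~\eqref{bd2} gives~\eqref{near} in $D$. The rest of the theorem is Proposition~\ref{p:gen}.
\end{proof}

\section{Consequences and optimality}\label{s:opt}

We first derive the two corollaries.

\begin{proof}[Proof of Corollary~\ref{c:rate}]
Here we do not normalize $\kappa$ and $M^*$. By~\eqref{Bar},
\[
\frac{2m\phi}{\log t}\,\U^m\Big(x,t;\frac{2mM^*}{\log t}\Big)=\frac{mM^*\phi}{\pi t\log^2t}F_0\Big(\frac{|x|}{r(t)}\Big),\qquad\frac{r(t)}{R_0(t)}\to1.
\]
This function differs from $V_0$ by $o(\phi/(t\Lambda^2))$. By Theorem~\ref{main}, it differs from $u^m$ by $o(\log(\e+|x|)/(t\Lambda^2))$, uniformly in $\Omega$. Since $|a-b|^m\le|a^m-b^m|$ for $a,b\ge0$, we get~\eqref{old}.

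If $\omega(r)=O(\log^{-2}r)$, then~\eqref{near} with $n=1$ gives, on compact sets,
\[
u^m=\frac{M^*\phi}{4\pi mt\ell_1^2}\Big(1+\frac{\gamma_m}{\ell_1}+O(\Lambda^{-2})\Big).
\]
It is now enough to insert the following consequence of~\eqref{ell}:
\[
2m\ell_1=\Lambda-(m-1)\log\Lambda+m\log(4mp)+(m-1)\log\tfrac{M^*}{2\pi}-2m\log\kappa+O\big(\tfrac{\log\Lambda}\Lambda\big).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:fb}]
Since $R_N/R_n=1+O(\Lambda^{-n-1})$, we may work with $R=R_N(t)$, for $N$ as large as we wish. If $r_0\le|x|\le(1-\Lambda^{-n-1})R$, Theorem~\ref{main} and~\eqref{V} give
\[
u^m\ge(c\Lambda^{-p(n+1)}-C\Lambda^{-N-1})Q>0.
\]

By comparison with the Cauchy problem, the support of $u(\cdot,s)$ lies in a disc of radius $Cs^{\frac1{2m}}$ for large $s$. At $s_0=t\Lambda^{-m}$ this radius is less than $R$. For $s_0\le s\le t$ and $|x|\ge R$ we have $V_N=0$, so~\eqref{far} gives $u^{m-1}\le Ct^{-1/p}\Lambda^{(m-N-2)/p}$.

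Given a unit vector $\mathbf e$, consider the traveling wave solution $U$ defined by
\[
pU^{m-1}(x,s)=b\big(b(s+t)+R-x\cdot\mathbf e\big)_+,\qquad b=R/(t\Lambda^{n+1}).
\]
On the line $x\cdot\mathbf e=R$ we have $pU^{m-1}\ge b^2t\asymp t^{-1/p}\Lambda^{-1/p-2n-2}$. So $U\ge u$ there if $N$ is large. By comparison in $\{x\cdot\mathbf e>R\}\times(s_0,t)$, we get $u(x,t)=0$ for $x\cdot\mathbf e\ge(1+2\Lambda^{-n-1})R$.
\end{proof}

We end by showing that the two additional terms in~\eqref{near} are needed.

\begin{prop}\label{p:opt}
{\rm(a)} For every hole, $n\ge0$ and $\beta\in(0,\frac1{2m})$, there are a datum satisfying~\eqref{H} and times $t_j\to\infty$ such that $\omega(t_j^\beta)\log t_j\to\infty$ and
\[
(V_n-u^m)(x,t_j)\ge c\,\omega(t_j^\beta)\,Q(x,t_j)\quad\text{for }|x|=r_0.
\]
Moreover, no rate in~\eqref{old} is valid for all data satisfying~\eqref{H}.

{\rm(b)} For every $\sigma>\frac1{m-1}$ there is a hole, the union of two closed discs, for which~\eqref{near} fails for all nontrivial $0\le u_0\in C_c(\Omega)$.
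\end{prop}
\begin{proof}
(a) Take any sequence with $t_1\ge r_0$, $t_{j+1}^\beta\ge2t_j$ and $\log t_j\ge4^j$. Let $u_0$ be constant on each annulus $\{t_j<|x|<2t_j\}$, with $\int u_0\phi=2^{1-j}\pi$ there, and zero elsewhere. Then $M^*=2\pi$ and $\omega(t_j^\beta)=2^{2-j}\pi$.

Since $u_0$ is bounded, supports spread at most a distance $C\sqrt t$ in time $t$; see~\cite[Chapter 14]{V}. So, for $\rho=t_j^\beta$ and $j$ large, the solutions with data $u_0\chi_{B_\rho}$ and $u_0-u_0\chi_{B_\rho}$ have disjoint supports up to time $t_j$, and $u$ is their sum. Hence $u(x,t_j)=v_\mu(x,t_j)$ for $|x|=r_0$, and the inequality follows from~\eqref{vl} and~\eqref{Vl}. The last assertion holds because $t_j$ may grow arbitrarily fast.

(b) Let the two circles meet at $x_0$ so that $\Omega$ has a corner of opening $\pi/k$ there. A M\"obius transformation followed by a $k$-th power gives a conformal map $f$ of $\Omega\cup\{\infty\}$ onto the upper half-plane, with $|f(x)|\asymp|x-x_0|^k$ near $x_0$. Near that point $\phi\asymp\operatorname{Im}f$. The function $\psi=\operatorname{Im}(-1/f)$ is positive and harmonic in $\Omega$.

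Let $r=t^{-\sigma/k}$. Take a disc of radius $cr$ centered on the bisector of the corner, at distance $r$ from $x_0$. On it, $\phi\asymp t^{-\sigma}$ and $\psi\asymp t^\sigma$. If~\eqref{near} were true, we would have $u^m\ge ct^{-1-\sigma}\Lambda^{-2}$ on this disc, and so
\[
\int u(\cdot,t)\psi\ge c\,t^{\sigma-\frac{1+\sigma}m-\frac{2\sigma}k}\Lambda^{-\frac2m}.
\]
Since $\sigma>(1+\sigma)/m$, the power of $t$ is positive for large $k$. This contradicts~\eqref{harm}.
\end{proof}

\end{document}
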